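\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newcommand{\St}{\mathcal{S}}
\newcommand{\Voc}{\mathcal{F}}
\newcommand{\True}{\mathsf{true}}
\newcommand{\False}{\mathsf{false}}
\newcommand{\If}{\mathbf{if}\;}
\newcommand{\Is}{\;\mathbf{is}\;}
\newcommand{\Then}{\;\mathbf{then}\;}
\newcommand{\val}[2]{\llbracket #1\rrbracket_{#2}}

\newtheorem{postulate}{Postulate}
\renewcommand{\thepostulate}{\Roman{postulate}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Exact Exploration Without Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\raggedleft\small
Identity of the object I express by identity of the sign\\
and not by means of a sign of identity.\\[1ex]
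---Ludwig Wittgenstein, \textit{Tractatus}, 5.53
\end{quote}

\begin{abstract}
The Refined ASM Theorem of Blass, Dershowitz, and Gurevich asserts that every ``exacting'' algorithm is emulated by an abstract state machine that explores the same terms in every state. We show that this assertion needs a further hypothesis, and replace it by necessary and sufficient conditions, valid for states with partial operations and without equality. These come from a more general theorem, which determines when an algorithm can be emulated within any finite budget of permitted terms. We then remove terms from the hypotheses. Given only the locations that an algorithm reads, at most $N$ per step, we characterize when some machine makes the same transitions and reads exactly those locations. Terms of height $2^{N^{O(N)}}$ suffice for that machine, and height $2^{N^{\Omega(N)}}$ can be necessary. When equality is available, weakened forms of the exacting conditions are necessary and sufficient, and height $N+1$ is enough.
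\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An \emph{abstract state machine (ASM)} is a finite program of tests and assignments that acts on first-order structures. Gurevich \cite{G00} gave three postulates under which an algorithm has the same transitions as some ASM. The machine in his proof may inspect much more of a state than the algorithm does. That matters when an inspection is expensive, or might never finish.

Blass, Dershowitz, and Gurevich \cite{BDG} therefore attached to each state $X$ the set $\Gamma(X)$ of terms that the algorithm evaluates there. They called an algorithm \emph{exacting} if these sets satisfy three conditions, named Determination, Discrimination, and Limitation. Their Refined ASM Theorem \cite[Theorem~22]{BDG} states that every exacting algorithm has an ASM with the same transitions and the same explore sets.

As stated, that theorem is false. An exacting algorithm can react to the coincidence of two values even though no term it explores reveals the coincidence. Nor are the three conditions necessary, since some very simple ASMs violate them. Our aim is to find the precise extent of exact emulation, and to do so with less given in advance.

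Sections~\ref{sec:back}--\ref{sec:asm} supply the definitions and the counterexamples. In Section~\ref{sec:budget}, we allow each state an arbitrary \emph{budget} of terms, drawn from a finite stock, and determine when an ASM can emulate the algorithm without exceeding it (Theorem~\ref{thm:budget}). A necessary and sufficient form of the Refined ASM Theorem is a special case (Corollary~\ref{cor:exact}).

The main result is in Section~\ref{sec:loc}. There an algorithm comes only with the set of \emph{locations} it reads in each state. We give a postulate, mentioning neither terms nor an order of exploration, that holds if and only if some ASM has the same transitions and reads the same locations (Theorem~\ref{thm:main}). No equality test is assumed. With $N$ locations per step, the height of the terms needed is $2^{N^{\Theta(N)}}$ in the worst case (Theorems~\ref{thm:main} and~\ref{thm:lower}).

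Section~\ref{sec:eq} treats states with equality. For them, all three exacting conditions can be weakened, the weakened conditions are necessary as well as sufficient, and the height drops to $N+1$ (Theorem~\ref{thm:eq}). Before any of this, we say what these improvements are good for.

\section{Significance}

An emulation theorem is meant to show that nothing is lost by writing algorithms as ASMs. The results below sharpen that claim in three respects.

\paragraph{Completeness.}
The motivating states of \cite{BDG} hold objects, such as computable reals, that cannot always be compared. These are the states for which the published theorem fails most seriously: an exacting algorithm over them may have no emulating ASM at all. Our conditions separate the algorithms that have one from those that do not. They also cover algorithms whose tests hang, which Discrimination can exclude.

\paragraph{Abstraction.}
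A postulate that lists critical terms supplies much of the program in advance. Someone watching an algorithm's memory accesses sees only locations. We show that this is enough information to determine whether a program exists, and to recover its terms.

\paragraph{Economy.}
Often one does not insist on a particular explore set, but only forbids operations that are dangerous or costly. Budgets express such restrictions directly. Whenever a finite budget can be met, a single machine meets it and asks every question as early as any competitor does.

\section{Background}\label{sec:back}

We keep the picture of a step drawn in \cite{BDG}. The executor of an algorithm can have the state evaluate a term, and can pass the result to another operation or store it. It recognizes finitely many distinguished values, such as the truth values. All other values are opaque to it. Equality, if present, is one more operation of the state, and may be partial. Attempting an operation where it is undefined makes the whole step hang.

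Only deterministic algorithms, with bounded work per step and no interaction during a step, are considered.

\subsection*{Related Work}

The closest work is \cite{BDG}, whose result is also reported in the survey \cite{D}. Our references to its statements follow the full version. We know of no later strengthening or correction. Our notion of agreement modifies its ``agreeability'', and its proof that agreeable sets are uniform is reused in Corollary~\ref{cor:exacting}. The arguments that replace an element by a fresh one, or a state by a suitable isomorphic copy, are Gurevich's \cite{G00}.

Gurevich and Yavorskaya \cite{GY} recast bounded exploration using the pattern of equalities among critical terms. Glausch and Reisig \cite{GR} describe nondeterministic steps by actions of bounded size instead of terms. Recent extensions, such as the one to probabilistic algorithms \cite{FS}, retain witness terms and equality. These works concern transitions, rather than exactly what is read. The theory of interactive algorithms \cite{BG,BGRR} does match the queries sent to an environment, over states with equality, and our safe histories are modeled on its attainable histories.

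Conditions ensuring that a computation knows what to ask next are familiar from sequential algorithms on concrete data structures \cite{BC}. Describing term-definable behavior by generated subsets of a product is standard in universal algebra \cite{Geiger}, and Sieber \cite{Sieber} applied invariant relations to sequentiality. Term heights in finite algebras are studied in \cite{AMO}. Our lower bound uses the connection between term definability and intersections of automata that was exploited by Kozen \cite{Kozen}.

\section{Axiomatization of Algorithms}\label{sec:ax}

The first two postulates are those of \cite{G00,BDG}, with the conventions about hanging and partiality made explicit.

\subsection{Sequential Time}

\begin{postulate}[Sequential Time]\label{P1}
An algorithm has a nonempty class $\St$ of states, some of them initial. Each state has one of three \emph{statuses}: it is \emph{active}, \emph{terminal}, or \emph{hanging}. Each active state $X$ has a next state $\tau(X)\in\St$.
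\end{postulate}

\subsection{Abstract State}

Fix a finite vocabulary $\Voc$ and a set $K\subseteq\Voc$ of nullary symbols that includes $\True$ and $\False$. A \emph{location} of a partial structure $X$ is an expression $f(\bar a)$, with $f\in\Voc$ and $\bar a$ a tuple of elements of $X$ of the right length. It is \emph{filled}, and has a \emph{content}, if $f$ is defined at $\bar a$. Otherwise it is \emph{empty}. An \emph{update} $f(\bar a)\mapsto b$ is a location paired with an element. We regard $X$ as containing the updates that record its contents.

\begin{postulate}[Abstract State]\label{P2}
States are partial $\Voc$-structures in which the symbols of $K$ denote distinct elements, called \emph{distinguished}. An isomorphic copy of a state is a state, and isomorphisms respect initiality, status, and transitions. A transition preserves the base set and the values of $K$, and does not empty a filled location.
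\end{postulate}

From now on, an \emph{algorithm} is anything satisfying these two postulates. For active $X$, put $\Delta(X)=\tau(X)\setminus X$.

All terms are ground, and a term is undefined whenever one of its subterms is. We write $\val tX$ for the value of $t$ in $X$. The \emph{answer} of $X$ to a defined term $t$ is the symbol $\kappa\in K$ with $\val tX=\val\kappa X$, if there is one, and is $*$ otherwise. An undefined term has no answer. A nullary symbol has height $1$.

\subsection{Exacting Algorithms}

An algorithm may be equipped with \emph{explore sets} $\Gamma(X)$ of terms. We always assume that $\Gamma(X)$ includes $K$, is closed under subterms, and contains a term undefined in $X$ exactly when $X$ hangs. The explore sets of ASMs have these properties.

\begin{definition}[Exacting Algorithm \cite{BDG}]
An algorithm with explore sets is \emph{exacting} if the following hold.
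\begin{itemize}
\item \textbf{Determination.} Suppose each term of $\Gamma(X)$ has the same value in $Y$ as in $X$, or is undefined in both. Then $X$ and $Y$ have the same status and, if active, $\Delta(X)=\Delta(Y)$.
\item \textbf{Discrimination.} Each $\Gamma(X)$ has a partial order in which, for every state $Y$, every $t\in\Gamma(X)\setminus\Gamma(Y)$ lies strictly above a Boolean term that is true in one of $X,Y$ and false in the other.
\item \textbf{Limitation.} Only finitely many terms belong to explore sets.
\end{itemize}
\end{definition}

\section{Abstract State Machines}\label{sec:asm}

\subsection{Programs}

\begin{definition}[ASM]
An \emph{ASM program} is an assignment $f(\bar s):=t$, a parallel composition $[P_1\|\cdots\|P_n]$ of $n\ge0$ programs, or a test
\[
\If q\Is o\Then P,
\]
where $q$ is a term, called the \emph{query}, $o\in K\cup\{*\}$, and $P$ is a program.
\end{definition}

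The usual $\If q\Then P$ is the case $o=\True$. Our tests are single branches of the case statement of \cite[Section~9]{BDG}, with $*$ as a catch-all for undistinguished values. Our negative results hold all the more if only the usual conditionals are allowed.

The \emph{own terms} of an assignment are $\bar s$ and $t$, and the own term of a test is its query. The \emph{height} of a program is the greatest height of an own term of one of its statements.

\subsection{Update Sets and Explore Sets}

A \emph{history} is a sequence $(q_1,o_1)\cdots(q_m,o_m)$ of queries and answers. A state \emph{satisfies} it if its answer to each $q_i$ is $o_i$. The tests enclosing an occurrence of a statement, read from the outside in, form a history, the \emph{path} of that occurrence. The occurrence is \emph{reached} in the states that satisfy its path.

The explore set $\Gamma_P(X)$ consists of $K$, the own terms of the statements reached in $X$, and their subterms. The \emph{effect} of $f(\bar s):=t$ in $X$ is $f(\val{\bar s}X)\mapsto\val tX$. When all of $\Gamma_P(X)$ is defined, $\Delta_P^+(X)$ is the set of effects of the reached assignments. These definitions unfold the recursive ones in \cite{BDG}.

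\begin{definition}[Emulation]
A program $P$ \emph{emulates} an algorithm if, for every state $X$:
\begin{itemize}
\item $X$ hangs if and only if some term of $\Gamma_P(X)$ is undefined in $X$;
\item if $X$ is terminal, then $\Delta_P^+(X)=\varnothing$;
\item if $X$ is active, then $\Delta_P^+(X)\ne\varnothing$ and $\Delta(X)\subseteq\Delta_P^+(X)\subseteq\tau(X)$.
\end{itemize}
It is \emph{equivalent} to an algorithm with explore sets if, in addition, $\Gamma_P=\Gamma$.
\end{definition}

The two inclusions say that the proposed updates do not clash and that they produce $\tau(X)$. So our machines are clash-free, as in the Refined ASM Theorem.

\subsection{The Refined ASM Theorem}

\begin{example}\label{ex:compare}
Take nullary symbols $a,b,x$, with arbitrary values, besides $K$, equality, and the connectives. At each step, let $x$ become true if $a$ and $b$ hold the same element, and false otherwise. Put $\Gamma(X)=K\cup\{a,b,x\}$ for all $X$. Determination and Limitation are evident, and Discrimination is vacuous. So the algorithm is exacting.

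Choose states $X,Y$ that differ only in $b$, such that $a,b,x$ are undistinguished in both, and $a$ and $b$ coincide in $X$ only. An equivalent ASM gets the same answers in both states, so it reaches the same statements. In $X$ it must reach an assignment $x:=t$ with $t\in\Gamma(X)$ true, that is, $x:=\True$. This is wrong in $Y$. Hence no equivalent ASM exists.

Suppose, further, that equality and the connectives are defined only on distinguished arguments. Then the only terms defined in $X$ or $Y$ are $a$, $b$, $x$, and terms built from $K$. These have the same answers in both states, and the same argument shows that no ASM emulates the algorithm, whatever it explores.
\qed\end{example}

The proof in \cite{BDG} repeatedly splits a set of states according to Boolean terms, until the states in each part agree on the \emph{values} of all their shared explore terms. In the example, the states disagree on values, but no explored test separates them. The next example shows that the obstruction cannot be found by comparing any fixed number of states.

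\begin{example}\label{ex:majority}
Let $n\ge3$, and take nullary symbols $a_1,\dots,a_n,x$. In a state of kind $i$, all the $a_j$ are undistinguished, and all hold the same element except $a_i$, which holds another. The value of $x$ is arbitrary. Each step stores the majority value in $x$, and explores $K\cup\{a_1,\dots,a_n,x\}$. This algorithm is exacting.

The assignment $x:=a_j$, in parallel with empty tests of the explore terms, is equivalent to it on all states not of kind $j$. Thus any $n-1$ states can be emulated exactly. But take one state of each kind, with $x$ true. An equivalent ASM reaches the same statements in all of them, including some $x:=a_j$, and errs in kind $j$.
\qed\end{example}

In the other direction, the program $x:=y$ violates Determination, because $\Delta(X)$ depends on the unexplored old value of $x$. And $\If c\Then x:=y$ violates Discrimination as soon as $c$ is true in one state and undefined in another.

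\section{Budgeted Exploration}\label{sec:budget}

We now ask when an algorithm can be emulated using only permitted terms. The permissions need not be the explore sets of any executor.

\subsection{Budgets and Agreement}

A \emph{budget} assigns to each state $X$ a set $U(X)$ of \emph{permitted} terms, which includes $K$ and is closed under subterms. Unless $X$ hangs, all these terms must be defined in $X$; an emulator could not use undefined ones anyway. The budget is \emph{finite} if $\bigcup_XU(X)$ is finite. A program $P$ \emph{stays within} $U$ if $\Gamma_P(X)\subseteq U(X)$ for all $X$. For a nonempty class $V$ of states, put $U(V)=\bigcap_{Y\in V}U(Y)$.

\begin{definition}[Agreement]
A class $V$ \emph{agrees with} $X$ if $X\in V$ and every term of $U(V)$ that is defined in $X$ has the same answer throughout $V$. The \emph{core} of the budget at $X$ is
\[
C(X)=\bigcap\{U(V) : V\text{ is finite and agrees with }X\}.
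\]
\end{definition}

Agreement compares answers, not values, since answers are all that an executor sees. It ignores terms undefined in $X$, since an executor learns nothing by waiting for them. The singleton $\{X\}$ agrees with $X$, so $C(X)\subseteq U(X)$.

\subsection{The Budget Postulate}

An assignment is \emph{over} a set of terms if its own terms belong to that set. It is \emph{correct} in $Y$ if $Y$ is active, its own terms are defined in $Y$, and its effect there belongs to $\tau(Y)$. In particular, $\True:=\True$ is correct precisely in the active states.

\renewcommand{\thepostulate}{IIIb}
\begin{postulate}[Budgeted Exploration]\label{PB}
Whenever a finite set $V$ of states agrees with $X$, the following hold.
\begin{itemize}
\item \textbf{Hanging.} If $X$ hangs, some term of $U(V)$ is undefined in $X$.
\item \textbf{Expression.} If $X$ is active, so is every state of $V$, and each update in $\Delta(X)$ is the effect in $X$ of an assignment over $U(V)$ that is correct throughout $V$.
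\end{itemize}
\end{postulate}

Examples~\ref{ex:compare} and~\ref{ex:majority} violate Expression. ASMs do not.

\begin{lemma}\label{lem:nec}
Suppose $Q$ emulates an algorithm and stays within a budget $U$, finite or not. Then $\Gamma_Q(X)\subseteq C(X)$ for every $X$, and Postulate~\ref{PB} holds.
\end{lemma}

\begin{proof}
Let $V$ agree with $X$. Every statement reached in $X$ is reached throughout $V$, by induction on the length of its path. Indeed, if a test is reached throughout $V$, its query belongs to $U(V)$. If its body is reached in $X$, the query is defined in $X$, so all states of $V$ give the same answer and reach the body. It follows that $\Gamma_Q(X)\subseteq U(V)$. This proves the first claim and Hanging.

If $X$ is active, all terms of $U(V)$ are defined in $X$, and so have the same answers throughout $V$. The same induction then shows that each $Y\in V$ reaches exactly the statements that $X$ reaches. Their terms are defined in $Y$, and they include an assignment, so $Y$ is active. The reached assignments are over $U(V)$ and correct throughout $V$, and their effects in $X$ include $\Delta(X)$.
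\end{proof}

\subsection{Safe Histories}

For the converse, we collect all lines of questioning that cannot exceed the budget. Let $\St_h$ be the class of states satisfying a history $h$. Call $h$ \emph{safe} if $\St_h$ is nonempty, no query is repeated, and each query of $h$ belongs to $U(\St_{h'})$, where $h'$ is the part of $h$ preceding it. Prefixes of safe histories are safe, and a finite budget has finitely many safe histories.

\begin{lemma}\label{lem:safe}
Let $U$ be finite. For each state $X$, there are a safe history $h_X$ satisfied by $X$ and a finite set $W$ agreeing with $X$, such that:
\begin{enumerate}
\item $U(\St_h)\subseteq U(\St_{h_X})=U(W)=C(X)$ for every safe $h$ satisfied by $X$;
\item every assignment over $C(X)$ that is correct throughout $W$ is correct throughout $\St_{h_X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_X$ be a longest safe history satisfied by $X$, and put $Z=\St_{h_X}$. Every term of $U(Z)$ defined in $X$ is a query of $h_X$, or else we could append it with its answer. So $Z$ agrees with $X$.

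Suppose $V$ agrees with $X$, and $h$ is safe and satisfied by $X$. We claim that $V\subseteq\St_h$. If $V\subseteq\St_{h'}$ for a prefix $h'$, the next query lies in $U(\St_{h'})\subseteq U(V)$. It is defined in $X$, and so has the same answer throughout $V$. The claim follows by induction, and yields $U(\St_h)\subseteq U(V)$. Taking $V=Z$ gives $U(\St_h)\subseteq U(Z)$. Taking $h=h_X$ gives $U(Z)\subseteq C(X)$.

Now form a finite $W\subseteq Z$ as follows. Include $X$. For each term of $\bigcup_YU(Y)$ outside $U(Z)$, include a state of $Z$ that does not permit it. For each of the finitely many assignments over $U(Z)$ that are not correct throughout $Z$, include a state of $Z$ in which it is not correct. Then $U(W)=U(Z)$, so $W$ agrees with $X$, and $C(X)\subseteq U(W)$. Both assertions follow.
\end{proof}

\subsection{The Budget Theorem}

\begin{theorem}\label{thm:budget}
An algorithm has an emulating ASM that stays within a finite budget $U$ if and only if Postulate~\ref{PB} holds. In that case there is such an ASM $P$, all of whose own terms are in $\bigcup_XU(X)$, with these properties:
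\begin{enumerate}
\item $\Gamma_P(X)=C(X)$ for every $X$.
\item If another emulator $Q$ within $U$ reaches, in $X$, a statement with path $g$, then $P$ explores the own terms of that statement in $X$ under a path that is a subsequence of $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:nec}. For sufficiency, given a safe history $h$, let $B_h$ be the parallel composition of
\begin{itemize}
\item the tests $\If t\Then[\,]$, for all $t\in U(\St_h)$, and
\item all assignments over $U(\St_h)$ that are correct throughout $\St_h$.
\end{itemize}
Let $P$ be the parallel composition, over all safe $h=(q_1,o_1)\cdots(q_m,o_m)$, of
\[
\If q_1\Is o_1\Then\cdots\ \If q_m\Is o_m\Then B_h .
\]
This is a finite program. Fix $X$, and take $h_X$ and $W$ from Lemma~\ref{lem:safe}.

Each test or assignment reached in $X$ has as its path a safe history $h$ satisfied by $X$, and its own terms lie in $U(\St_h)\subseteq C(X)$. The block $B_{h_X}$ is reached and explores all of $C(X)$. Since $C(X)$ includes $K$ and is closed under subterms, $\Gamma_P(X)=C(X)$. If $X$ hangs, Hanging for $W$ supplies an undefined term in $C(X)$. Otherwise, all of $C(X)\subseteq U(X)$ is defined.

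Any assignment reached in $X$ is correct in $X$. So none is reached if $X$ is terminal, and $\Delta_P^+(X)\subseteq\tau(X)$ if $X$ is active. In the latter case, apply Expression to $W$, followed by the second part of Lemma~\ref{lem:safe}. We find that $B_{h_X}$ contains $\True:=\True$, as well as an assignment for each update of $\Delta(X)$. Thus $P$ emulates the algorithm.

Finally, let $Q$ and $g$ be as in (2). Obtain $h$ from $g$ by keeping only the first occurrence of each query. Since $X$ satisfies $g$, repeated queries have the same answers, so corresponding prefixes of $g$ and $h$ are satisfied by the same states. A state satisfying a prefix of $g$ reaches the next test in $Q$, and therefore permits its query. Hence $h$ is safe. Likewise, the own terms of the statement belong to $U(\St_h)$, so $B_h$ explores them.
\end{proof}

By (2), $P$ never makes a term wait for a test that some other emulator within the budget avoids waiting for.

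Various choices of $U$ are useful. Permitting, from a fixed finite subterm-closed stock, every term in hanging states and every defined term elsewhere tests whether the algorithm can be emulated with that stock at all. Adding the defined equations between explore terms to $\Gamma(X)$ tests whether a given partial equality is adequate. Taking $U=\Gamma$ settles exact emulation.

\subsection{Exacting Algorithms Revisited}

\begin{corollary}\label{cor:exact}
An algorithm with explore sets has an equivalent ASM if and only if Limitation holds and, for the budget $\Gamma$, so do Expression and the following condition:
\begin{itemize}
\item \textbf{Uniformity.} If a finite set $V$ agrees with $X$, then $\Gamma(V)=\Gamma(X)$.
\end{itemize}
\end{corollary}

\begin{proof}
Uniformity says that $C=\Gamma$. It implies Hanging, because $\Gamma(X)$ contains an undefined term when $X$ hangs. So the conditions suffice by Theorem~\ref{thm:budget}. They are necessary by Lemma~\ref{lem:nec} and the finiteness of programs.
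\end{proof}

We can now say exactly how much of the Refined ASM Theorem survives.

\begin{corollary}\label{cor:exacting}
An exacting algorithm has an equivalent ASM if and only if it satisfies Expression for the budget $\Gamma$. If the vocabulary has a symbol $=$ that denotes total equality in every state, then every exacting algorithm is emulated by an ASM whose explore sets are
\[
\Gamma^=(X)=\Gamma(X)\cup\{s=t : s,t\in\Gamma(X)\}.
\]
\end{corollary}

\begin{proof}
Let $V$ agree with $X$ for either of the budgets $\Gamma$ and $\Gamma^=$. Suppose $t$ is minimal in $\Gamma(X)\setminus\Gamma(V)$ under the order given by Discrimination, and choose $Y\in V$ with $t\notin\Gamma(Y)$. Some term below $t$ has opposite truth values in $X$ and $Y$. By minimality it belongs to $\Gamma(V)$, contrary to agreement. So $\Gamma(X)=\Gamma(V)$, and Uniformity holds for either budget. This proves the first claim.

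It remains to verify Expression for $\Gamma^=$. Let $X$ be active. Every element occurring in $\Delta(X)$ is the value of a term of $\Gamma(X)$. Otherwise, replacing that element by a fresh one would give a state that, by Determination, has the same update set, although it lacks the element. So each update in $\Delta(X)$ is the effect of an assignment over $\Gamma(X)$.

In any $Y\in V$, the terms of $\Gamma(X)$ are defined and satisfy the same equations as in $X$. Hence $Y$ has an isomorphic copy $Y'$ in which they have the same values as in $X$. By Determination, $Y'$ is active and $\Delta(Y')=\Delta(X)$. The assignments just found are therefore correct in $Y'$, and so in $Y$.
\end{proof}

\section{Exploration Without Terms}\label{sec:loc}

So far, a finite stock of terms has been given. We now dispense with it.

\subsection{Footprints}

A \emph{footprint of size at most $N$} assigns to each state $X$ a set $\Lambda(X)$ of at most $N$ of its locations. We require that $\Lambda(X)$ include the locations of the symbols in $K$, and that it contain an empty location exactly when $X$ hangs.

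A term $f(\bar s)$ \emph{addresses} the location $f(\val{\bar s}X)$ if the terms $\bar s$ are defined in $X$. Otherwise it addresses nothing. Let $\Lambda_P(X)$ be the set of locations addressed by $\Gamma_P(X)$. For any emulator $P$, this is a footprint: its size is bounded by the number of terms in $P$ and $K$, and a smallest undefined explore term addresses an empty location.

Many terms may address one location. This gives an emulator more freedom than one might expect.

\begin{example}
Let $n\ge3$. In each state, $a$ lies on an $f$-cycle of length at most $n$. The algorithm goes around the cycle once, and stores the predecessor of $a$ in $x$. It seems to need equality to know when to stop. Yet $x:=f^{L-1}(a)$, where $L=\operatorname{lcm}(1,\dots,n)$, makes the same transitions and reads the same locations.
\qed\end{example}

\subsection{The Footprint Postulate}

Picture one executor working in several states at once, without knowing which is the real one. Whatever it holds is a choice of one element from each state.

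Formally, a \emph{thread} of a finite nonempty set $V$ of states is a function $\rho$ that picks an element $\rho(Y)$ of each $Y\in V$. The \emph{known threads} and \emph{shared locations} of $V$ are generated by two rules:
\begin{itemize}
\item If $\bar\rho$ is a tuple of known threads and $f(\bar\rho(Y))\in\Lambda(Y)$ for all $Y\in V$, then $f(\bar\rho)$ is a shared location. Its \emph{component} in $Y$ is $f(\bar\rho(Y))$.
\item If all components of a shared location are filled, their contents form a known thread.
\end{itemize}
The nullary symbols start the process. We say that $V$ \emph{matches} $X\in V$ if, for each shared location whose component in $X$ is filled, all components are filled, and their contents are either all undistinguished or all denoted by the same symbol of $K$.

\renewcommand{\thepostulate}{IIIf}
\begin{postulate}[Exact Footprint]\label{PF}
Whenever a finite set $V$ of states matches $X$, the following hold.
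\begin{itemize}
\item \textbf{Coverage.} Every location in $\Lambda(X)$ is the component in $X$ of a shared location.
\item \textbf{Lifting.} If $X$ is active, so is every state of $V$. Moreover, for each update $f(\bar a)\mapsto b$ in $\Delta(X)$, there are known threads $\bar\rho,\sigma$ with $\bar\rho(X)=\bar a$ and $\sigma(X)=b$, such that $f(\bar\rho(Y))\mapsto\sigma(Y)$ belongs to $\tau(Y)$ for all $Y\in V$.
\end{itemize}
\end{postulate}

To connect this with the previous section, define the \emph{budget of $\Lambda$} by permitting in $X$ those terms none of whose subterms addresses a location outside $\Lambda(X)$. Call it $U$. If $X$ does not hang, all permitted terms are defined, by induction, so $U$ is a budget. It is usually infinite. A program $P$ stays within $U$ exactly when $\Lambda_P(X)\subseteq\Lambda(X)$ for all $X$.

\begin{lemma}\label{lem:threads}
A finite set $V$ matches $X$ if and only if it agrees with $X$ for the budget $U$. In that case:
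\begin{enumerate}
\item the known threads are the functions $Y\mapsto\val tY$, for $t\in U(V)$ defined in $X$;
\item the components in $X$ of shared locations are the locations addressed in $X$ by terms of $U(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $V$, the known threads are the functions $Y\mapsto\val tY$ with $t\in U(V)$ defined throughout $V$. One inclusion is by induction on the generation of threads, and the other by induction on terms. Consequently, the shared locations are those given by terms $f(\bar s)\in U(V)$ whose arguments $\bar s$ are defined throughout $V$. So agreement implies matching.

Conversely, let $V$ match $X$, and let $f(\bar s)\in U(V)$ be defined in $X$. By induction, the terms $\bar s$ are defined throughout $V$. Then $f(\bar s)$ gives a shared location that is filled in $X$, so it has the same answer throughout $V$. This proves agreement.

Under agreement, a term of $U(V)$ is defined throughout $V$ if and only if it is defined in $X$. This gives (1) and (2).
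\end{proof}

\subsection{The Footprint Theorem}

Call two terms \emph{interchangeable} if, in every state, either neither is permitted by $U$, or both are permitted and address the same location, or both are permitted and address nothing. Where they are permitted, interchangeable terms have the same value or are both undefined.

\begin{lemma}\label{lem:short}
Let $\Lambda$ have size at most $N$, and let $r$ bound the arities in $\Voc$. Every term is interchangeable with one of height at most
\[
H=(N+2)^M,\qquad\text{where}\quad M=\bigl(1+|\Voc|\,((r+1)N+1)^{r+1}\bigr)^N .
\]
\end{lemma}

\begin{proof}
Describe $\Lambda(X)$ by a table with one row for each location. A row gives the symbol, the arguments, and the content or a mark for emptiness. Rename the elements occurring in the table injectively by numbers from $1$ to $(r+1)N$. At most $M$ tables arise in this way.

In a state described by a given table, a term has one of at most $N+2$ \emph{fates}. It is not permitted, or it is permitted and addresses nothing, or it is permitted and addresses a certain row. The fate of $f(\bar s)$ is determined by the table, by $f$, and by the fates of $\bar s$, as follows. If some argument is not permitted, neither is the term. Failing that, if some argument addresses nothing or an empty row, the term addresses nothing. In the remaining case, the table supplies the values of the arguments and shows whether the resulting location has a row.

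By induction, the fate of a term depends only on the table. Call the list of its fates, over all tables that arise, its \emph{profile}. There are at most $H$ profiles, and terms with the same profile are interchangeable. Replacing a subterm by one with the same profile preserves the profile of the whole term. So, in a smallest term with a given profile, no profile repeats along a branch. That term has height at most $H$.
\end{proof}

\begin{theorem}[Footprint Theorem]\label{thm:main}
An algorithm with a footprint $\Lambda$ of size at most $N$ is emulated by an ASM $P$ with $\Lambda_P=\Lambda$ if and only if it satisfies Postulate~\ref{PF}. In that case, $P$ can be chosen of height $2^{N^{O(N)}}$, where the implied constant depends only on the vocabulary.
\end{theorem}

\begin{proof}
Suppose $P$ exists, and let $V$ match $X$. The program stays within $U$, and $V$ agrees with $X$. Lemma~\ref{lem:nec} gives $\Gamma_P(X)\subseteq U(V)$ and Expression. By Lemma~\ref{lem:threads}, these yield Coverage and Lifting, respectively.

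Conversely, assume the postulate. Let $U'(X)$ consist of the terms in $U(X)$ of height at most $H$. This is a finite budget. By Lemma~\ref{lem:short}, every term of $U(V)$ is interchangeable with a term of $U'(V)$. Hence agreement for $U'$ is the same as agreement for $U$, and Lemma~\ref{lem:threads} holds with $U'$ in place of $U$.

Let a finite set $V$ agree with $X$. By Coverage, every location of $\Lambda(X)$ is addressed in $X$ by a term of $U'(V)$. In particular, Hanging holds for $U'$. Lifting gives Expression for $U'$. Theorem~\ref{thm:budget} now supplies an emulator $P$ of height at most $H=2^{N^{O(N)}}$, whose explore sets are the cores of $U'$.

By Lemma~\ref{lem:safe}, each $\Gamma_P(X)$ equals $U'(W)$ for some finite $W$ agreeing with $X$. So it addresses every location of $\Lambda(X)$. Since $P$ stays within $U$, it addresses no others.
\end{proof}

\subsection{Tall Terms are Necessary}

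The bound just obtained has the right form, even for total structures with only nullary and unary operations.

\begin{theorem}\label{thm:lower}
There is a fixed vocabulary with the following property. For every $n\ge2$, some algorithm satisfies Postulate~\ref{PF} with a footprint of size at most $36n+45$, and yet every ASM that emulates it has height at least $2^{n^n-1}$.
\end{theorem}

\begin{proof}
Put $m=n^n$. We first construct $m$ small deterministic automata whose common words are all long. The alphabet is $\{\mathtt0,\mathtt1,\mathtt s,\mathtt p,\mathtt c,\#\}$.

List the functions $\mathbb Z_n\to\mathbb Z_n$ as $g_0,\dots,g_{m-1}$. A \emph{segment} is a word $bv\#$, with $b\in\{\mathtt0,\mathtt1\}$ and $v\in\{\mathtt s,\mathtt p,\mathtt c\}^*$. To run $v$ with a function $g$, start a register at $0\in\mathbb Z_n$. The letter $\mathtt s$ adds $1$ to it, $\mathtt p$ applies $g$ to it, and $\mathtt c$ checks that it is $0$. The segment \emph{names} $j$ if $b$ is the parity of $j$ and all checks succeed when $v$ is run with $g_j$. A segment may name several numbers, but never two consecutive ones. The segment
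\[
e_j=(j\bmod2)\ \prod_{i=0}^{n-1}\bigl(\mathtt s^{\,i}\,\mathtt p\,\mathtt s^{\,n-g_j(i)}\,\mathtt c\bigr)\ \#
\]
names $j$ and nothing else, because its checks succeed with $g$ exactly when $g(i)=g_j(i)$ for all $i$.

Each automaton $D_j$ accepts only concatenations of segments. For $1\le j<m$, the automaton $D_j$ requires that the segments naming $j-1$ or $j$ form zero or more repetitions of the pattern $j-1,\ j-1,\ j$. The automaton $D_0$ requires that exactly one segment name $m-1$.

To do this, an automaton keeps a counter with at most three values. It also records one of $2n+2$ situations: it is between segments; it is in a segment known to name no relevant number; or it is in a segment with a given opening bit and register value. The bit tells it which function to use. With a dead state for violations, this makes at most $6n+7$ states. Exactly one of them is accepting.

Define $w_0=e_0$ and $w_j=w_{j-1}w_{j-1}e_j$, and let $w=w_{m-1}$. In $w_j$, the segments naming $j-1$ or $j$ are $e_{j-1},e_{j-1},e_j$, in that order. The word $w$ consists of copies of $w_j$ and of segments $e_k$ with $k>j$, and it contains $e_{m-1}$ once. So all the automata accept $w$. On the other hand, in any word accepted by all of them, one segment names $m-1$, and twice as many name $j-1$ as name $j$. Such a word has at least $2^{m-1}$ segments.

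Now let the vocabulary consist of $K=\{\True,\False\}$, nullary symbols $a,x$, and a unary symbol for each letter. For a word $u$, write $u(t)$ for the term that applies its letters to $t$ in order. The states of the algorithm are, up to isomorphism, the following structures, for all $j$. The base set comprises the states of $D_j$ and the two truth values. The letters act as the transitions of $D_j$, and fix the truth values. The symbol $a$ denotes the start state of $D_j$, and $x$ is arbitrary. Every state is initial and active, and the step sets $x$ to the value of $w(a)$, which is the accepting state.

The footprint consists of $K$, $a$, and the six transitions out of each automaton state reachable from $a$. Its size is at most $3+6(6n+7)=36n+45$. It is realized by $x:=w(a)$ in parallel with empty tests of $u(a)$, for all words $u$ of length at most $6n+7$. So Postulate~\ref{PF} holds, by Theorem~\ref{thm:main}.

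Let $Q$ be any emulator, and let $X_j$ be the state built from $D_j$ with $x$ true. Every term has one of the forms $u(a)$, $u(x)$, $u(\True)$, and $u(\False)$. Its answer is $*$, $\True$, $\True$, or $\False$, respectively, whatever $j$ is. Hence $Q$ reaches the same statements in all the $X_j$. In $X_0$ it must store an undistinguished element in $x$, so it reaches some assignment $x:=u(a)$. This assignment is correct in every $X_j$. Thus every $D_j$ accepts $u$, and $u(a)$ has height at least $2^{m-1}$.
\end{proof}

\section{Equality}\label{sec:eq}

Suppose now that every state interprets $=$ as total equality. We treat it as part of the executor's logic, so its locations are left out of all footprints, including $\Lambda_P$. Families of states can then be replaced by pairs. When we say that $Y$ has the same content as $X$ at a filled location $\ell$ of $X$, we mean in particular that $\ell$ is a location of $Y$.

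\begin{theorem}\label{thm:eq}
In this setting, an algorithm with a footprint $\Lambda$ of size at most $N$ is emulated by an ASM $P$ with $\Lambda_P=\Lambda$ if and only if the following hold.
\begin{enumerate}
\item Every isomorphism of states $X\cong Y$ carries $\Lambda(X)$ onto $\Lambda(Y)$.
\item If $X$ is active and $Y$ has the same contents as $X$ throughout $\Lambda(X)$, then $Y$ is active and $\Delta(X)\subseteq\tau(Y)$.
\item Each $\Lambda(X)$ has a listing $\ell_1,\dots,\ell_m$ such that $\ell_i\in\Lambda(Y)$ whenever $Y$ has the same contents as $X$ at those of $\ell_1,\dots,\ell_{i-1}$ that are filled in $X$.
\end{enumerate}
In that case, $P$ can be chosen of height at most $N+1$.
\end{theorem}

\begin{proof}
Suppose $P$ exists. Condition (1) is immediate. For each $t\in\Gamma_P(X)\setminus K$, choose a reached statement with shortest path among those having $t$ as a subterm of an own term. List $\Gamma_P(X)$ with $K$ first, and the other terms by the length of that path and then by height. Each term comes after its proper subterms and after the queries on its chosen path. List $\Lambda(X)$ in the order in which these terms first address its locations.

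Let $t$ be the first term to address $\ell_i$, and let $Y$ be as in (3). If $t\in K$, there is nothing to prove. Otherwise, induction along the list shows that every earlier term defined in $X$ has the same value, and hence the same answer, in $Y$. Indeed, each such term either addresses an earlier filled location or is an equation between earlier terms. So $Y$ reaches the statement chosen for $t$, and $t$ addresses $\ell_i$ there. This proves (3).

For $X$ and $Y$ as in (2), the same induction runs through the entire list. The two states reach the same statements and propose the same updates. Hence $Y$ is active and $\Delta(X)\subseteq\Delta_P^+(Y)\subseteq\tau(Y)$.

Conversely, assume (1)--(3), and fix $X$ with its listing. Every argument of $\ell_i$ is the content of an earlier location. If not, take the least offending $i$ and an offending argument $c$. Then $c$ occurs in no earlier location, as content or as argument. Replacing $c$ by a fresh element gives a state $Y$ with $\ell_i\in\Lambda(Y)$, by (3). But $\ell_i$ is not a location of $Y$.

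We can therefore choose terms $t_i$ without $=$, of height at most $i$, such that $t_i$ addresses $\ell_i$ in $X$ and its immediate subterms are earlier terms $t_j$ defined in $X$. If $X$ is active, every element occurring in $\Delta(X)$ is the value of some $t_i$. Otherwise it is neither a content nor an argument in $\Lambda(X)$, and replacing it by a fresh element contradicts (2).

For each state $Y$, let $U_0(Y)$ consist of the terms without $=$, of height at most $N$, none of whose subterms addresses a location outside $\Lambda(Y)$. By (1), isomorphic states have the same $U_0$. We use the finite budget
\[
U(Y)=U_0(Y)\cup\{s=t : s,t\in U_0(Y)\}.
\]

Let $V$ agree with $X$. We show by induction that $t_i\in U(V)$ for all $i$. Assume this for $j<i$, and take $Y\in V$. The equations between these $t_j$ also belong to $U(V)$. So those of the $t_j$ that are defined in $X$ are defined in $Y$ and satisfy the same equations. There is thus a copy $Y'$ of $Y$ in which they have the same values as in $X$. In $Y'$, each $t_j$ with $j\le i$ addresses $\ell_j$, and the earlier locations filled in $X$ have the same contents as in $X$. By (3), $\ell_i\in\Lambda(Y')$. Hence $t_i\in U_0(Y')=U_0(Y)$, completing the induction.

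Hanging follows, since an empty $\ell_i$ makes $t_i$ undefined. If $X$ is active, the same copying, applied to all the $t_i$, gives for each $Y\in V$ a copy $Y'$ with the same contents as $X$ throughout $\Lambda(X)$. By (2), $Y'$ is active and $\Delta(X)\subseteq\tau(Y')$. Each update of $\Delta(X)$ is the effect in $X$ of an assignment over $\{t_1,\dots,t_m\}$. That assignment has the same effect in $Y'$, so it is correct in $Y'$ and in $Y$. This is Expression.

Theorem~\ref{thm:budget} supplies an emulator $P$ within $U$, of height at most $N+1$. Its explore set at $X$ is the core, which contains every $t_i$. So $\Lambda_P=\Lambda$.
\end{proof}

Condition (2) relaxes Determination by allowing an update to be trivial in $Y$. Condition (3) relaxes Discrimination by letting any earlier content, or the lack of one, account for a difference in exploration. Limitation has become a bound on the number of locations read in one step. By Corollary~\ref{cor:exacting} and the necessity just proved, every exacting algorithm with total equality satisfies these conditions for the locations that its explore terms address.

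In particular, adding equality to the states of Theorem~\ref{thm:lower} reduces the height required from $2^{N^{\Omega(N)}}$ to at most $N+1$, with no change in the transitions or in the other locations read.

\section{Discussion}

We have characterized the behaviors of clash-free sequential ASMs over partial structures at two levels of detail: by the terms they evaluate, and by the locations they read. At either level there are two requirements. An executor must be able to find what it reads from the answers it has already received. It must also be able to describe what it writes in one way for all the states that it cannot tell apart. The second requirement is the one missing from the Refined ASM Theorem.

Terms need not be postulated, even without equality. They can be recovered from a bounded footprint, at a worst-case height of $2^{N^{\Theta(N)}}$. We have not tried to minimize the total size of the emulating program. Nor have we treated failure by clashing updates, or unbounded parallelism; corresponding characterizations for those settings remain to be found.

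\end{document}
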